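\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Card}{\mathrm{Card}\,}
\newcommand{\head}[1]{\par\bigskip\noindent{\it #1}\par\nobreak\smallskip\noindent\ignorespaces}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Main1}{Theorem 1}
\newtheorem*{Main2}{Theorem 2}

\begin{document}
\title[Ergodicity of Dehn twists along filling curves]
{Dehn twists along filling curves act ergodically on $\SU(n)$-character varieties}
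\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed oriented surface of genus $g\geq 2$, and let $n\geq 2$ with
$(g,n)\neq(2,2)$. We prove that a group of mapping classes containing a nontrivial
power of a Dehn twist acts ergodically on the $\SU(n)$-character variety of $S$ if and
only if it preserves no multicurve. In particular, the two twists along any filling
pair of curves generate an ergodic group, and the Johnson kernel is ergodic.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

\head{0.1 General introduction}
Throughout the paper, $S$ is a closed oriented surface of genus $g\geq2$ with
fundamental group $\pi$, and $n\geq 2$ is an integer with $(g,n)\neq(2,2)$. The mapping
class group $\Mod(S)$ acts on the character variety $\Hom(\pi,\SU(n))/\SU(n)$ and
preserves its finite symplectic measure. This action is ergodic, by Goldman \cite{Go97}
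for $n=2$ and by Pickrell and Xia \cite{PX} in general. It is then natural to ask which
subgroups of $\Mod(S)$ remain ergodic, see Goldman's problem list \cite{Go06}.

The known positive answers concern particular groups. For $n=2$, Goldman and Xia
\cite{GX} used the twists along a specific finite set of curves, and Funar and March\'e
\cite{FM} treated the Johnson kernel. Bouilly \cite{Bou} proved the ergodicity of the
Torelli group for all $n$.

A group generated by Dehn twists can be ergodic only if the curves {\it fill} $S$, that
is, if no essential curve is disjoint from all of them. One may hope that this is
sufficient, and Charles and March\'e \cite{CM} showed that for $n=2$ there is no
invariant polynomial to prevent it. However, Saadi \cite{Sa} found filling families with
invariant rational functions in two neighbouring situations: on the $\SU(2)$-character
variety of a nonorientable surface, and on the space $\Hom(\pi,\SU(2))$ itself in genus
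two. We show that in our situation the necessary condition is sufficient.

\begin{thm}\label{main}
Let $\Gamma\subset\Mod(S)$ be a subgroup containing a nontrivial power of a Dehn twist.
Then $\Gamma$ acts ergodically on $\Hom(\pi,\SU(n))/\SU(n)$ if and only if it preserves
no multicurve.
\end{thm}

Here a multicurve is a nonempty set of disjoint essential simple closed curves, up to
isotopy. Theorem \ref{main} applies to arbitrary nonzero powers of the twists along an
arbitrary filling family, and it contains the ergodicity results above for
$(g,n)\ne(2,2)$. To our knowledge, the case of a general filling family is new even for
$n=2$, and the case of the Johnson kernel is new for $n\geq3$.

\head{0.2 Organization of the paper and the main idea of the proof}
Our starting point is the method of Mathieu \cite{Ma}. He considers a surface filled by
red and blue geodesics, and needs to know that the differentials of their lengths are
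independent. He follows an analytic path, due to Sanki, at the end of which the angles
between red and blue curves tend to $0$. In this limit Wolpert's cosine formula
\cite{Wo} becomes explicit, and dual functions, each built from one blue edge and the
red curves at its ends, tell the blue curves apart. Analyticity carries the conclusion
back from the limit, outside an exceptional set.

We use this method on the complex character variety, with one red curve $a$ and one
blue curve $b$. Write $t_\gamma(\rho)=\Tr\rho(\gamma)$. For a set $\mathcal C$ of simple
closed curves, let $\mathcal A(\mathcal C)$ be the Poisson algebra generated by the
functions $t_{c^j}$, for $c\in\mathcal C$ and $j\in\Z$.

\begin{thm}\label{span}
If $a$ and $b$ fill $S$, the differentials of the elements of $\mathcal A(a,b)$ span the
cotangent space of the $\SL_n(\C)$-character variety, outside a proper algebraic subset.
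\end{thm}

To close the angles, we twist along $a$ by an amount tending to infinity. Goldman's
extension of Wolpert's formula then shows that the twist along $b$ degenerates to a
shear along the blue arcs, of the kind studied in \cite{Bon} and \cite{FG}. To each blue
arc we attach a matrix recording the relative position of the red curve at its two ends.
Its minors play the role of Mathieu's dual functions.

Two further ideas are needed. First, the algebra $\mathcal A(a,b)$ only sees the product
of these minors over all blue arcs. Along the shearing path this product is a rational
function of one variable, and we recover the individual factors from its roots. Second,
an exceptional hypersurface could separate ergodic components. We exclude it by showing
that the Picard group of the variety of irreducible representations is finite. The final
passage from Hamiltonian flows to ergodicity is that of Goldman and Xia \cite{GX}.

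Section 2 describes the shearing path, Section 3 takes the limit in Goldman's formula,
and Section 4 proves Theorem \ref{span}. Section 5 deals with the exceptional set and
proves Theorem \ref{main}. Section 6 gives examples.

\section{Background and definitions}

\head{1.1 Character varieties}
The variety $\Hom(\pi,\SL_n(\C))$ is irreducible, of dimension $d=(2g-1)(n^2-1)$, see
\cite{RBC}. Its open subset $V$ of irreducible representations is smooth, and so is the
quotient $X$ of $V$ by conjugation. The tangent space of $X$ at $\rho$ is
$H^1(S,\mathfrak{sl}_n)$, and $X$ carries an algebraic symplectic form invariant under
$\Mod(S)$, see \cite{Go84}. For any finitely generated group, the traces generate the
coordinate ring of the character variety \cite{Pr}.

Let $M\subset X$ be the set of classes of irreducible representations in $\SU(n)$. It has
full measure in $\Hom(\pi,\SU(n))/\SU(n)$, and it is a connected manifold \cite{NS}. It
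is real analytic and totally real, with $\dim_{\mathbb R}M=\dim_\C X$. Hence an algebraic
subset of $X$ of codimension $k$ meets $M$ in real codimension at least $k$.

\head{1.2 Twists and Goldman's formula}
We view representations as flat bundles. Let $T\subset\SL_n(\C)$ be the diagonal torus
and let $c$ be an oriented essential simple closed curve. Assume that $\rho(c)$ has
distinct eigenvalues $\mu=(\mu_1,\dots,\mu_n)\in T$. The bundle splits along $c$ into
eigenlines. For $z\in T$, the {\it twist} $z\cdot\rho$ is obtained by cutting along $c$
and regluing by $z$. A flat subbundle is a sum of eigenlines along $c$, so twisting
preserves irreducibility. We use three facts from \cite{Go86} and \cite{Go97}.

\begin{enumerate}
\item[(G1)] The action of $T$ is generated by the Hamiltonian vector fields of the
functions $\log\mu_j$. These span the same space as those of the functions $t_{c^j}$.
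\item[(G2)] The Dehn twist $\tau_c$ sends $\rho$ to $\mu^{\pm1}\cdot\rho$.
\item[(G3)] Define $F_m(B)\in\mathfrak{sl}_n$ by
$\Tr(F_m(B)Y)=\frac{d}{dt}\big|_{t=0}\Tr\wedge^m(Be^{tY})$ for all
$Y\in\mathfrak{sl}_n$. For any loop $\gamma$ transverse to $c$,
$$\{\Tr\wedge^m\rho(c),\,t_\gamma\}
=\sum_{q\in c\cap\gamma}\epsilon(q)\,\Tr\big(F_m(\rho(c_q))\,\rho(\gamma_q)\big).$$
Here $\epsilon(q)$ is the sign of the intersection, and $c_q$, $\gamma_q$ are the loops
based at $q$.
\end{enumerate}

For Fuchsian representations, (G3) is Wolpert's formula. For a regular function $P$ we
have $P(z\cdot\rho)=\sum_\lambda P_\lambda(\rho)\lambda(z)$, a finite sum over the
characters $\lambda$ of $T$. The $P_\lambda$ are the {\it weight components} of $P$.

\begin{lemma}\label{twist}
\begin{enumerate}
\item If $\lambda$ is a nontrivial character of $T$, then $\lambda(\mu)$ is not constant
on any open subset of $X$.
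\item Let $P$ be a regular function on $X$ with $P\circ\tau_c^k=\chi P$ for some
$k\neq0$ and $\chi\in\C$. Then $\{P,t_{c^j}\}=0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $T$ is a commutator in $\SL_n(\C)$. Hence $\rho(c)$ takes every value in
$T$, whether $c$ separates or not. If $\lambda(\mu)=\chi$ on an open set, the regular
function $\prod_{w\in\mathfrak S_n}(\lambda(w\mu)-\chi)$ vanishes on the irreducible
variety $\Hom(\pi,\SL_n(\C))$, and therefore on $T$. This is absurd.

In (2), fact (G2) gives $P_\lambda\,(\lambda(\mu)^{\pm k}-\chi)=0$. So $P_\lambda=0$ for
$\lambda\neq1$, and (G1) applies.
\end{proof}

\head{1.3 The field $K$}
Until the end of Section 4, we fix a filling pair consisting of a red curve $a$ and a
blue curve $b$. They are geodesics for some hyperbolic metric. Let $\rho_0\in X$ be the
symmetric power $\Sym^{n-1}$ of a lift to $\SL_2(\mathbb R)$ of its holonomy. Twists and
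weights will refer to $a$.

Ordering the eigenvalues of $\rho(a)$ defines a finite covering of an open subset of
$X$. Let $\widetilde X$ be its component containing $\rho_0$, with the eigenvalues
ordered by decreasing modulus. Let $\LL$ be an algebraic closure of $\C(\widetilde X)$.
From now on $\rho$ is the generic representation, which has coefficients in $\LL$.

The Poisson bracket extends to $\LL$. Let $K\subset\LL$ be the field of elements which
are algebraic over $\mathcal A(a,b)$. It is algebraically closed and stable under the
bracket, and Theorem \ref{span} is equivalent to the equality $K=\LL$. The eigenvalues
$\mu_j$ of $\rho(a)$ lie in $K$. By (G1), the derivations $\{\log\mu_j,\cdot\}$ preserve
$K$ and separate the weights. Hence $K$ contains the weight components of any regular
function belonging to $K$.

\head{1.4 Tame functions}
Let $s$ be an indeterminate. Let $\mathcal O$ be the ring of fractions $P(s)/Q(s)$ with
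$P\in\LL[s]$, $Q\in K[s]$ and $Q(0)\neq0$. We call $f\in\mathcal O$ {\it tame} if it is
the product of an element of $\LL$ and an element of $K(s)$.

\begin{lemma}\label{tame}
\begin{enumerate}
\item If a product of nonzero elements of $\mathcal O$ lies in $K(s)$, each factor is tame.
\item If $f$ is tame and one of its nonzero Taylor coefficients at $s=0$ lies in $K$,
then $f\in K(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the product of the numerators lies in $K[s]$. Since $K$ is algebraically closed,
all roots of each numerator lie in $K$. Claim (2) is clear.
\end{proof}

\section{The shearing path}

\head{2.1 Bands and flags}
Let $\Sigma$ be the surface obtained by cutting $S$ along $a$. It may be disconnected.
Name its boundary circles $\partial_\pm$ so that a path crossing $a$ positively leaves
$\Sigma$ through $\partial_-$ and comes back through $\partial_+$. Twisting multiplies
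the parallel transport at such a crossing by $z$. Let $e_1,\dots,e_n$ be eigenvectors of
$\rho(a)$ for $\mu_1,\dots,\mu_n$. We order them as $(e_1,\dots,e_n)$ on $\partial_+$ and
as $(e_n,\dots,e_1)$ on $\partial_-$. This puts a flat flag on each boundary circle.

The curve $b$ is cut into $N\geq1$ blue arcs. Group parallel arcs into {\it bands}.
Since $a$ and $b$ fill, the complement of the bands in $\Sigma$ is a union of discs. A
band is {\it straight} if it joins $\partial_+$ to $\partial_-$, and {\it returning}
otherwise. The letter $p$ will denote an oriented band, $\bar p$ the opposite one, and
$\nu_p\geq1$ the number of its arcs. Let $p^+$ be the next oriented band, on the left of
$p$, which starts from the same boundary circle.

\begin{lemma}\label{minors}
Write the parallel transport along a blue arc in eigenbases at its two ends. Then all
minors of this matrix are nonzero.
\end{lemma}

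\begin{proof}
It is enough to check this at $\rho_0$. There the matrix is $\Sym^{n-1}G$ up to diagonal
factors, where $G$ is the transition matrix between eigenbases of two hyperbolic elements
whose axes are disjoint and have distinct endpoints. After changing signs, and possibly
exchanging the columns, $G$ has positive entries and positive determinant. Then
$\Sym^{n-1}G$ is totally positive, see e.g.\ \cite{FG}.
\end{proof}

In particular the flags $x$ and $y$ at the origin and at the end of $p$ are transverse.
Choose a flat basis $(v_1,\dots,v_n)$ over $p$ with $v_j\in x^j\cap y^{n+1-j}$, where
superscripts are dimensions. Call it $B_p$ on the left side of $p$ and $B_p'$ on the
right side. Set $j^*=n+1-j$ and let $w_0$ be the matrix of the permutation
$j\mapsto j^*$. We require $B_{\bar p}=B_p'w_0$, so there is one choice of scaling for
each band.

The bases $B_p$ and $B'_{p^+}$ lie over the same disc and are adapted to the same flag.
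Therefore
$$B'_{p^+}=B_p\,u_p\,h_p,$$
where $u_p$ is upper unipotent and $h_p$ is diagonal. The matrices $u_p$, $h_p$ determine
the restriction of $\rho$ to $\Sigma$. For a diagonal matrix $h$, set
$\alpha_j(h)=h_{jj}/h_{j+1,j+1}$. The {\it height} of the entry $(j,k)$ of a matrix is
$|k-j|$.

\begin{lemma}\label{corner}
All entries of $u_p$ and of $u_p^{-1}$ above the diagonal are nonzero.
\end{lemma}

\begin{proof}
Lift $p$ and $p^+$ to the universal cover, starting from the same lift of $a$. As they
are not parallel, they end on two distinct other lifts. At $\rho_0$, the three flags
involved are thus the osculating flags of the Veronese curve at three distinct points.
So $u_p$ is conjugate by a diagonal matrix to
$\Sym^{n-1}\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
\end{proof}

\head{2.2 The path $\rho_s$}
Let $H=\mathrm{diag}(\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2)$ and $D=s^H$. Conjugation
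by $D$ multiplies the entry $(j,k)$ by $s^{k-j}$, so half powers of $s$ will not appear
in our formulas. Define a flat bundle $\rho_s$ over $\Sigma$ by keeping $\rho$ over the
discs, and by changing the transport across each band so that
$$B_p=B'_pD^{\nu_p}.$$
This is independent of the orientation of the band, because $w_0Dw_0=D^{-1}$. The
boundary flags remain flat for $\rho_s$. Hence $\rho\mapsto\rho_s$ is a flow, with time
$\log s$, on the space of flat bundles over $\Sigma$ with boundary flags transverse along
the bands. Let $\beta$ be its vector field.

The boundary holonomy of $\rho_s$ at the origin of $p$ has an eigenbasis $B_pU_p(s)$ with
$U_p(s)$ upper unipotent. Comparing $p$ and $p^+$ gives
\begin{equation}\label{rec}
U_p=u_p\,(h_pD^{\nu})\,U_{p^+}\,(h_pD^{\nu})^{-1},\qquad \nu=\nu_{p^+}.
\end{equation}
Iterate \eqref{rec} once around the boundary circle. For $j<k$, we find that
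$(1-\kappa s^{N(k-j)})(U_p)_{jk}$ is a polynomial in $s$ and in entries of smaller
height. Here $\kappa$ is a ratio of eigenvalues of $\rho(a)$, so $\kappa\in K$.
Therefore all entries of $U_p$ lie in $\mathcal O$. Moreover, for $j<k$,
\begin{equation}\label{taylor}
(U_p)_{jk}=(u_p)_{jk}
+(u_p)_{j,k-1}\,\alpha_{k-1}(h_p)\,(u_{p^+})_{k-1,k}\;s^{\nu}+O(s^{\nu+1}).
\end{equation}

\head{2.3 The matrix of a band}
At the end of $p$ we have the eigenbasis
$B_{\bar p}U_{\bar p}=B_pD^{-\nu_p}w_0U_{\bar p}$. Reverse its order and rescale it by
$D^{\nu_p}$. In the resulting basis, the eigenbasis $B_pU_p$ has the matrix
$$Q_p=L_pU_p,\qquad\text{where}\quad
L_p=D^{-\nu_p}w_0\,U_{\bar p}^{-1}\,w_0D^{\nu_p}.$$
The matrix $L_p$ is lower unipotent, and for $j<k$
\begin{equation}\label{lower}
(L_p)_{kj}=s^{\nu_p(k-j)}\,(U_{\bar p}^{-1})_{k^*j^*}.
\end{equation}
So $Q_p$ has entries in $\mathcal O$ and determinant $1$, and $Q_p(0)=u_p$.

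The minor of $Q_p$ with rows $I$ and columns $J$ is called {\it admissible} if
\begin{itemize}
\item $p$ is straight and $I=J$, or
\item $p$ is returning, and either $I^*\cap J=\emptyset$ or $I^*\cup J=\{1,\dots,n\}$.
\end{itemize}

\section{Goldman's formula when the angles close}

\head{3.1 Extremal coefficients}
Number the points of $a\cap b$ by $r\in\Z/N\Z$ along $b$, and let $\epsilon_r=\pm1$ be
the sign with which $b$ crosses $a$. At each point choose an eigenbasis $(e_j)$ of
determinant $1$. Let $G_r$ be the matrix of the transport along the blue arc from $r$ to
$r+1$. Writing $z_I=\prod_{i\in I}z_i$, we have
$$\Tr\wedge^m(z\cdot\rho)(b)
=\sum_{(I_r)}\ \prod_r z_{I_r}^{\epsilon_r}\,\det(G_r)_{I_{r+1},I_r},$$
where each $I_r$ runs over the subsets of cardinality $m$.

Let $1\leq m<n$ and $w\in\mathfrak S_n$. When $|z_{w(1)}|\gg\dots\gg|z_{w(n)}|$, exactly
one term dominates. It is given by $I_r=w\{1,\dots,m\}$ if $\epsilon_r=1$, and by
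$I_r=w\{n-m+1,\dots,n\}$ if $\epsilon_r=-1$. Its coefficient
$$\Lambda_{m,w}=\prod_r\det(G_r)_{I_{r+1},I_r}$$
is therefore a weight component of $\Tr\wedge^m\rho(b)$. It belongs to $K$, and it is
nonzero by Lemma \ref{minors}. Set $\Lambda_m=\Lambda_{m,\mathrm{id}}$ and
$\Lambda=\Lambda_1\cdots\Lambda_{n-1}$.

\head{3.2 The limit of the blue twist}
The derivation $\delta=\{\log\Lambda,\cdot\}$ of $\LL$ preserves $K$. We now identify it
on the functions which only depend on $\Sigma$.

\begin{lemma}\label{limit}
Restriction to $\Sigma$ sends the Hamiltonian vector field of $\log\Lambda$ to
$\pm\beta$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a loop in $\Sigma$. The function $t_\gamma$ is invariant under twists, so
taking the bracket with it preserves weights. Hence $\{\Lambda_m,t_\gamma\}$ is obtained
from (G3), with $c=b$, by keeping only the dominant coefficient of
$\wedge^m(z\cdot\rho)(b_q)$.

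Let $x$ and $y$ be the flags at the origin and at the end of the blue arc containing $q$.
At each crossing with $a$, the dominant coefficient of $\wedge^mz^{\pm1}$ has rank one.
Its image is determined by the flag of the side entered, and its kernel by the flag of
the side left. So the dominant coefficient of $\wedge^m(z\cdot\rho)(b_q)$ is
$\Lambda_m\cdot\wedge^m\Pi_{m,q}$, where $\Pi_{m,q}$ is the projection onto $x^m$ with
kernel $y^{n-m}$. The corresponding coefficient of $F_m$ is
$\Lambda_m(\Pi_{m,q}-\frac mn)$.

The sum $H_q=\sum_m(\Pi_{m,q}-\frac mn)$ has the matrix $H$ in the basis $(v_j)$ of the
band, oriented like the arc. We obtain
$$\{\log\Lambda,t_\gamma\}=\sum_{q\in b\cap\gamma}\epsilon(q)\,\Tr(H_q\,\rho(\gamma_q))
=\pm\,\beta(t_\gamma),$$
with a sign independent of $\gamma$. The restriction of $\rho$ to each component of
$\Sigma$ is irreducible, since this holds for $\rho_0$. A tangent vector at such a point
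is determined by its effect on traces.
\end{proof}

\head{3.3 Separating the bands}
The next lemma extracts the contribution of a single band from the functions of the whole
blue curve.

\begin{lemma}\label{separate}
For every oriented band $p$, every admissible minor of $Q_p$ is tame. Every admissible
principal minor lies in $K(s)$.
\end{lemma}

\begin{proof}
Let $\mathcal N\in K$ be the product of the $\Lambda_{m,w}$ over all $m$, all $w$ and both
orientations of $b$. Consider the factor contributed by one oriented arc, lying in the
band $p$. Its matrix $G_r$ is $Q_p(1)$, up to the order and the scaling of the two
eigenbases.

If $\epsilon_r=\epsilon_{r+1}$, the band is straight and $I_{r+1}=I_r$. Otherwise it is
returning, and $(I_{r+1},I_r)$ runs over all pairs of subsets of cardinality $m$ which
are disjoint or cover $\{1,\dots,n\}$. In the second case, the order of the rows of $Q_p$
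is opposite to that of its columns. In both cases the factor is a product $R_p$ of
admissible minors, in which all those of size $1,\dots,n-1$ occur.

All row indices occur equally often in $R_p$, and so do all column indices. On matrices
of determinant $1$, the value of $R_p$ is therefore independent of the scaling of the
eigenbases. Thus $\mathcal N$ is a function of the restriction of $\rho$ to $\Sigma$, and
its value at $\rho_s$ is
$$\mathcal N(s)=\pm\prod_pR_p(Q_p(s))^{\nu_p}.$$
By Lemma \ref{limit}, $(s\frac d{ds})^k\mathcal N(s)$ equals
$(\pm\delta)^k\mathcal N$ at $s=1$, and this lies in $K$ for every $k$. A rational
function whose Taylor series at $1$ has coefficients in $K$ belongs to $K(s)$. Hence
$\mathcal N(s)\in K(s)$.

The minors are nonzero at $s=1$ by Lemma \ref{minors}, so they are tame by Lemma
\ref{tame}. Finally, a principal minor of $Q_p$ has the value $1$ at $s=0$.
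\end{proof}

\section{The spanning theorem}

\head{4.1 Entries of height one}
We will show that $u_p$ and $h_p$ are defined over $K$, once the bases are suitably
scaled.

\begin{lemma}\label{link}
The bases can be scaled so that $(u_p)_{i,i+1}\in K$ for all $p$ and $i$.
\end{lemma}

\begin{proof}
Set $\theta(p,i)=(u_p)_{i,i+1}\,(u_{\bar p})_{n-i,n-i+1}$. By \eqref{lower},
$$(Q_p)_{i+1,i+1}=1-\theta(p,i)\,s^{\nu_p}+O(s^{\nu_p+1}).$$
This entry is admissible unless $p$ is returning and $i+1=(n+1)/2$. Apart from that case,
Lemma \ref{separate} gives $\theta(p,i)\in K$. In that case we use
$\theta(p,i)=\theta(\bar p,n-i)$ and $n-i+1\neq(n+1)/2$, with the same conclusion.

Now choose one orientation $p$ of each band. By Lemma \ref{corner}, we can scale $B_p$ so
that all $(u_p)_{i,i+1}$ equal $1$. The entries of height one of $u_{\bar p}$ are then the
$\theta(p,i)$.
\end{proof}

\head{4.2 Induction on the height}
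From now on the bases are scaled as in Lemma \ref{link}.

\begin{lemma}\label{induction}
All entries of all $u_p$, and all $\alpha_i(h_p)$, lie in $K$.
\end{lemma}

\begin{proof}
We prove by induction on $\ell\geq1$ that $K$ contains all $\alpha_i(h_p)$ and all entries
of height at most $\ell$ of all $u_p$. At step $\ell$, the entries of $U_p$ and $L_p$ of
height less than $\ell$ lie in $K(s)$. This is trivial for $\ell=1$, and it follows from
\eqref{rec}, \eqref{lower} and the induction hypothesis for $\ell>1$. Let $k=j+\ell$.

\smallskip\noindent{\it The case $j+k\leq n+1$.}
We first show that $(U_p)_{jk}$ is tame. Since $Q_p=L_pU_p$, the minor with rows
$\{1,\dots,j\}$ and columns $\{1,\dots,j-1,k\}$ equals $(U_p)_{jk}$. If $p$ is returning
and $k=k^*$, this minor is admissible, because $j^*>k$. So it is tame.

In all other cases, the principal minor on $I=\{1,\dots,j-1,k\}$ is admissible. Indeed,
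for a returning band, the conditions $k\neq k^*$ and $k^*\geq j$ give
$I\cap I^*=\emptyset$. This minor equals
$$1+\sum_{m=j}^{k-1}(L_p)_{km}(U_p)_{mk},$$
and it lies in $K(s)$ by Lemma \ref{separate}. The terms with $m>j$ involve smaller
heights, so $(L_p)_{kj}(U_p)_{jk}\in K(s)$. Both factors are nonzero by Lemma
\ref{corner}. Hence $(U_p)_{jk}$ is tame by Lemma \ref{tame}.

Now consider the two coefficients displayed in \eqref{taylor}. Both are nonzero, so if one
lies in $K$, so does the other. If $\ell=1$, the first lies in $K$ by Lemma \ref{link},
and the second gives $\alpha_j(h_p)\in K$. If $\ell>1$, the second lies in $K$ by
induction, and the first gives $(u_p)_{jk}\in K$.

\smallskip\noindent{\it The case $j+k>n+1$.}
Apply the automorphism $A\mapsto A^\vee=w_0\,{}^t\!A^{-1}w_0$ to all matrices. It fixes
$D$ and $w_0$, and it preserves triangular matrices. So the formulas of Section 2 hold for
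$u_p^\vee$, $h_p^\vee$, $U_p^\vee$ and $L_p^\vee$, and Lemma \ref{corner} holds for
$u_p^\vee$. By Jacobi's identity for complementary minors, the admissible minors of
$Q_p^\vee$ are those of $Q_p$, up to sign. Since $k^*+j^*<n+1$, the previous case applies
to the entry $(k^*,j^*)$ of $U_p^\vee$. It remains to note that
$\alpha_{n-j}(h_p^\vee)=\alpha_j(h_p)$, and that $(u_p^\vee)_{k^*j^*}+(u_p)_{jk}$ is a
polynomial in entries of $u_p$ of smaller height.
\end{proof}

\head{4.3 Proof of Theorem 2}

\begin{Main2}
If $a$ and $b$ fill $S$, the differentials of the elements of $\mathcal A(a,b)$ span the
cotangent space of $X$, outside a proper algebraic subset.
\end{Main2}

\begin{proof}
The holonomy of a loop $\gamma$ in $\Sigma$ is conjugate to a product of matrices
$(u_ph_p)^{\pm1}$ and $w_0$. By Lemma \ref{induction}, this product is a scalar multiple
of a matrix over $K$. Its determinant is $1$, so the scalar lies in $K$. Thus
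$t_\gamma\in K$.

Let $\xi$ be a derivation of $\LL$ vanishing on $K$, viewed as a tangent vector at $\rho$.
It kills the traces of the loops in $\Sigma$, so its image in
$H^1(\Sigma,\mathfrak{sl}_n)$ is zero. By the exact sequence
$$H^0(a,\mathfrak{sl}_n)\to H^1(S,\mathfrak{sl}_n)\to H^1(\Sigma,\mathfrak{sl}_n),$$
the vector $\xi$ is an infinitesimal twist along $a$.

It also kills the nonzero functions $\Lambda_{1,w}$. Their weights are the characters
$z_{w(1)}^{N_+}z_{w(n)}^{-N_-}$, where $N_\pm$ is the number of crossings of sign $\pm$.
These form a nontrivial orbit of $\mathfrak S_n$, so they span the dual of the Lie algebra
of $T$. Hence $\xi=0$, and $K=\LL$.
\end{proof}

\section{The exceptional set}

\head{5.1 Invertible functions}
We use two standard facts about mapping classes. An infinite subgroup of $\Mod(S)$ which
preserves no multicurve contains a pseudo-Anosov element \cite{Iv}. If $\phi$ is
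pseudo-Anosov and $c$ is an essential simple closed curve, then $c$ and $\phi^m(c)$ fill
for large $m$, see \cite{MM}. In particular there are filling pairs of nonseparating
curves.

\begin{lemma}\label{units}
Every invertible regular function $f$ on $V$ is constant.
\end{lemma}

\begin{proof}
Invertible functions on $\SL_n(\C)$ are constant, so $f$ is invariant under conjugation
and descends to $X$. Let $c$ be a nonseparating curve. On an orbit of the twists along
$c$, the function $f$ is invertible, so $f(z\cdot\rho)=\lambda(z)f(\rho)$ for a character
$\lambda$. This character is a locally constant function of $\rho$ and of the ordering of
the eigenvalues of $\rho(c)$. The set of $\rho$ for which these are distinct is connected.

Every permutation of the eigenvalues is realized by a loop in that set. To see this, take
standard generators $a_i,b_i$ of $\pi$ with $a_1=c$. Let $\rho(a_1)$ describe a smooth
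loop of matrices realizing the permutation. Let $\rho(a_2)$ be a fixed generic matrix,
which shares no proper invariant subspace with any of them, and send the other generators
to $1$.

So $\lambda$ is invariant under $\mathfrak S_n$, hence trivial. By (G1), $f$ commutes with
all $t_{c^j}$. Theorem \ref{span}, for a filling pair of nonseparating curves, gives
$df=0$.
\end{proof}

\head{5.2 The Picard group}
The next proof counts representations over finite fields, as Liebeck and Shalev \cite{LSh}
did in order to compute dimensions. This is where we use $(g,n)\neq(2,2)$.

\begin{lemma}\label{picard}
The group $\Pic(V)$ is finite.
\end{lemma}

\begin{proof}
Set $G_q=\SL_n(\F_q)$. The formula of Frobenius reads
$$\Card\Hom(\pi,G_q)=|G_q|^{2g-1}\sum_\chi\chi(1)^{2-2g},$$
where $\chi$ runs over the irreducible characters of $G_q$. There are $O(q^{n-1})$ of
them. For large $q$, the nontrivial ones have degree at least a constant times $q^{n-1}$,
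see \cite{LS}. Since $(n-1)(2g-3)\geq2$ and $|G_q|=q^{n^2-1}(1+O(q^{-2}))$, we get
\begin{equation}\label{count}
\Card\Hom(\pi,G_q)=q^d\,(1+O(q^{-2})).
\end{equation}

Let $\overline V$ be a smooth projective compactification of $V$ whose boundary is a
simple normal crossing divisor with $r$ components. Let $b_1,b_2$ be the first two Betti
numbers of $\overline V$. Spread out these data, together with the open embedding of $V$
in $\Hom(\pi,\SL_n)$, and reduce them to a finite field $\F_q$ of good reduction. By the
Weil conjectures \cite{De},
$$q^{-md}\,\Card V(\F_{q^m})
=1-q^{-m/2}\sum_{i=1}^{b_1}\zeta_i^m
+q^{-m}\Big(\sum_{j=1}^{b_2}\eta_j^m-r\Big)+O(q^{-3m/2}),$$
where the $\zeta_i$ and $\eta_j$ have modulus $1$. Let $m$ tend to infinity along a
sequence for which all $\zeta_i^m$ and $\eta_j^m$ tend to $1$.

The complement of $V$ in $\Hom(\pi,\SL_n)$ has dimension less than $d$. By \eqref{count},
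the left side is therefore $1+O(q^{-m})$, which forces $b_1=0$. It is also at most
$1+O(q^{-2m})$, which then forces $b_2\leq r$.

Thus $\Pic(\overline V)$ is finitely generated, of rank at most $r$. By Lemma
\ref{units}, the $r$ boundary components are independent in it. The quotient by these
classes, which is $\Pic(V)$, is finite.
\end{proof}

\head{5.3 There is no exceptional hypersurface}
Let $\Gamma\subset\Mod(S)$ be a subgroup which preserves no multicurve and contains
$\tau_a^k$, for some curve $a$ and some $k\neq0$. Let $\mathcal C$ be the $\Gamma$-orbit of
$a$. Then $\tau_c^k\in\Gamma$ for all $c\in\mathcal C$, and $\mathcal C$ contains a filling
pair by the facts recalled in Subsection 5.1. Let $\Delta\subset X$ be the algebraic subset
where the differentials of the elements of $\mathcal A(\mathcal C)$ do not span the
cotangent space.

\begin{cor}\label{codim}
The set $\Delta$ has codimension at least two.
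\end{cor}

\begin{proof}
The set $\Delta$ is $\Gamma$-invariant, and $\Delta\neq X$ by Theorem \ref{span}. Let $Y$
be the union of its components of codimension one. By Lemma \ref{picard}, a positive
multiple of the preimage of $Y$ in $V$ is the divisor of a regular function $P$. By Lemma
\ref{units}, $P$ is unique up to a constant factor. As $\SL_n(\C)$ has no nontrivial
character, $P$ descends to $X$. For the same reason of uniqueness, $P\circ\tau_c^k$ is a
constant multiple of $P$ for each $c\in\mathcal C$.

By Lemma \ref{twist}, $P$ commutes with the generators of $\mathcal A(\mathcal C)$, and
hence with the whole algebra. So $dP=0$ outside $\Delta$. Therefore $P$ is constant and
$Y$ is empty.
\end{proof}

\head{5.4 Proof of Theorem 1}

\begin{Main1}
Let $\Gamma\subset\Mod(S)$ be a subgroup containing a nontrivial power of a Dehn twist.
Then $\Gamma$ acts ergodically on $M$ if and only if it preserves no multicurve.
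\end{Main1}

\begin{proof}
If $\Gamma$ preserves a multicurve, the sum of $t_c\,t_{c^{-1}}$ over its components is
invariant. This regular function is larger at $\rho_0$ than at the trivial representation.
So it is not constant on $X$, nor on $M$, and $\Gamma$ is not ergodic.

Assume now that $\Gamma$ preserves no multicurve, and keep the notation of Subsection 5.3.
Let $F$ be a bounded measurable $\Gamma$-invariant function on $M$, and let
$c\in\mathcal C$. The eigenvalues of $\rho(c)$ are distinct almost everywhere. On this set
they are ordered by the choice of a Weyl alcove, and the compact torus $T_0=T\cap\SU(n)$
acts by twists, preserving the measure. By Lemma \ref{twist}, $\mu^k$ generates a dense
subgroup of $T_0$ for almost all $\rho$. So $\tau_c^k$ is an ergodic translation on almost
every $T_0$-orbit, and $F$ is essentially constant on almost every orbit.

The Hamiltonian flows of the real and imaginary parts of $t_{c^j}$ preserve these orbits
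and the measure. Hence the Hamiltonian vector field of $t_{c^j}$ annihilates $F$ in the
sense of distributions. This property passes to Lie brackets, so it holds for all elements
of $\mathcal A(\mathcal C)$. On $M\smallsetminus\Delta$, their Hamiltonian vector fields
span the complexified tangent space. Thus $F$ agrees there, almost everywhere, with a
locally constant function.

By Corollary \ref{codim}, $\Delta\cap M$ is a real analytic subset of codimension at least
two in the connected manifold $M$. Its complement is connected and has full measure.
Therefore $F$ is constant almost everywhere.
\end{proof}

\section{Examples}

\head{6.1 Filling families}
Let $\Gamma$ be generated by nonzero powers of the twists along a family $\mathcal C$ of
curves. If $\Gamma$ preserves a multicurve, a power of each generator fixes each component,
so the components are disjoint from $\mathcal C$. Hence $\Gamma$ is ergodic exactly when
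$\mathcal C$ fills.

For instance $\langle\tau_a^k,\tau_b^l\rangle$ is ergodic for every filling pair $a,b$ and
all $k,l\neq0$. The handlebody group and the hyperelliptic mapping class group are ergodic,
since each contains the twists along a filling family. A hyperbolic surface lies in the
Thurston spine, studied in \cite{Ma}, if and only if the twists along its systoles generate
an ergodic group.

\head{6.2 Normal subgroups}
The orbit of any curve under $\Mod(S)$ fills. So every normal subgroup containing a
nontrivial power of a twist is ergodic. This covers the Johnson kernel, which is generated
by the separating twists, and the subgroup generated by the $k$-th powers of all twists.

\head{6.3 Families of algebraic curves}
Consider a non-isotrivial family of curves of genus $g$ over an algebraic curve, which
degenerates somewhere to a stable curve with exactly one node. Its monodromy group contains
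a nontrivial power of a twist, and it preserves no multicurve by a theorem of Shiga
\cite{Sh}. It is therefore ergodic on $M$. In particular, it preserves no nonconstant
rational function on $X$. Katzarkov, Pantev and Simpson \cite{KPS} had obtained results of
this last kind for Lefschetz pencils of sufficiently high degree.

\smallskip\noindent{\it Remark.}
The proof needs the Hamiltonian flows which a Dehn twist provides. It does not decide
whether a single pseudo-Anosov element can act ergodically on $M$.

\end{document}
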